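# Squeezing and entanglement of Beliaev quasiparticles beyond the pump-noise limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A collective excitation of $N$ quanta that decays by Beliaev coupling squeezes the modes at half its frequency, but its own fluctuations stop the variance at order $N^{-1/2}$. We prove that a phase measurement on the decaying mode, followed by a phase rotation, lowers the optimum to $\coth^2(\hbar\omega_1/2k_BT)\ln N/(8N)$ for large $N$. This is within a logarithm of the limit set by energy conservation. For two daughter modes, the same step doubles the attainable entanglement.

## I. Introduction

A trapped condensate can act as a parametric amplifier for its own excitations. When one collective mode has twice the frequency $\omega_1$ of another, Beliaev coupling converts quanta of the upper mode, the pump, into pairs in the lower one [1,2].

Rogel-Salazar, Choi, New and Burnett [3] showed that this produces temperature-dependent squeezing. They replaced the pump by a c-number $\sqrt N$. In units of the vacuum noise, the variance they obtained is

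$$\xi=\frac{\Theta}{G},\qquad \Theta=\coth\frac{\hbar\omega_1}{2k_BT},\qquad G=e^{2\nu\sqrt N\,t},\tag{1}$$

where $\nu$ is the coupling. For a depleted pump they calculated only the populations.

Work in optics shows that Eq. (1) fails long before depletion. Pump phase noise blurs the squeezing axis, and the variance has a minimum of order $N^{-1/2}$ [4–6]. Kinsler, Fernée and Drummond conjectured that this limit is universal for a coherent pump and a phase-invariant Hamiltonian [6]. It can be lowered if the pump is itself squeezed [7].

Recent treatments reach much further into the depleted regime [8–11], but the limit has stayed the same. The resummed solution of Xing and Ralph gives $\xi_{\min}\simeq1/(2\sqrt N)$ at $T=0$ [10]. Wadood *et al.* conclude that pump quantization prevents squeezing from reaching Heisenberg scaling [11].

Here we show that the lost squeezing can be recovered. We measure the phase of the pump after the interaction and rotate the lower mode by half the result. No outcome is discarded, no energy is added to the lower mode, and the input is not squeezed. Define

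$$G_*=\frac{8N}{\Theta\ln N}.$$

For the fully quantized dynamics, with $T$ and $0<\epsilon\le1/2$ fixed and $N\to\infty$, we prove

$$\begin{aligned}\xi&=[1+o(1)]\,\Theta/G &&\text{for }1\le G\le(1-\epsilon)G_*,\\ \xi&\ge N^{-1+c} &&\text{for }(1+\epsilon)G_*\le G\le N^{5/2},\end{aligned}\tag{2}$$

uniformly in $G$ and with some $c>0$. The optimum is

$$\boxed{\ \min_{1\le G\le N^{5/2}}\xi=[1+o(1)]\,\coth^2\!\Big(\frac{\hbar\omega_1}{2k_BT}\Big)\frac{\ln N}{8N}.\ }\tag{3}$$

This range of $G$ contains the first depletion of the pump ($G\sim N$) and its recovery ($G\sim N^2$). We also prove the $N^{-1/2}$ limit for every phase-invariant process, so an operation that uses a phase reference, as our measurement does, is necessary.

Pump measurements have been used before to lock a squeezing angle [12], and proposed for preparing conditional states [13]. Describing one mode relative to the phase of another is standard in the theory of quantum reference frames [14]. To our knowledge, Eqs. (2) and (3) are new.

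Section II reduces the problem to a finite chain. Section III derives the general limits and then Eqs. (2) and (3). Entanglement and imperfect measurements are treated in Section IV.

## II. Hamiltonian in the pair basis

Let $b$ annihilate a pump quasiparticle. Let $a_j=(X_j+iY_j)/\sqrt2$, $j=1,\dots,d$, describe $d=1$ or $2$ daughter modes of frequency $\omega_1$. In the interaction picture,

$$H=i\hbar\nu(K_+b-K_-b^\dagger),\qquad K_+=K_-^\dagger=\tfrac12\sum_ja_j^{\dagger2},\qquad K_0=\tfrac12\sum_j\big(a_j^\dagger a_j+\tfrac12\big).\tag{4}$$

For $d=1$ this is the model of Ref. [3], up to the phase of $b$. For $d=2$ it describes decay into two distinct modes $a_\pm=(a_1\pm ia_2)/\sqrt2$, since $K_-=a_+a_-$. Initially all modes are thermal at temperature $T\ge0$, and the pump is displaced by $\sqrt N$.

We measure squeezing by

$$\xi=\frac2d\langle Q\rangle,\qquad Q=\sum_jY_j^2=2K_0-K_+-K_- .$$

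For $d=2$ this is the Einstein–Podolsky–Rosen (EPR) variance $\frac12\langle(X_+-X_-)^2+(Y_++Y_-)^2\rangle$.

The canonical phase measurement [15] uses the vectors $|\varphi\rangle=\sum_me^{im\varphi}|m\rangle$, where $m$ is the pump number. After measurement and rotation, the daughter state is

$$\tilde\rho=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,e^{-i\varphi K_0}\langle\varphi|\rho(t)|\varphi\rangle e^{i\varphi K_0}.\tag{5}$$

Equations (2) and (3) refer to this state.

The daughter Fock space splits into ladders $|k\rangle$, $k\ge0$, with

$$K_0|k\rangle=(k+\kappa)|k\rangle,\qquad K_+|k\rangle=A_k|k+1\rangle,\qquad A_k=\sqrt{(k+1)(k+2\kappa)}.$$

Here $\kappa=\frac14,\frac34$ for $d=1$, and $2\kappa=|n_+-n_-|+1$ for $d=2$. The ladder and the number $M=k+m$ are conserved [16].

The integral in Eq. (5) removes coherences between different $M$. Thus $\tilde\rho$ is a mixture of states $\sum_k\psi_k|k\rangle$, labelled by the ladder and the initial numbers $k_0,m_0$, and weighted by their initial probabilities. We call each label a sector. In the time $s=\nu\sqrt M\,t$ the amplitudes are real and obey

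$$\dot\psi_k=A_{k-1}f_{k-1}\psi_{k-1}-A_kf_k\psi_{k+1},\qquad f_k=\sqrt{1-k/M},\qquad \psi_k(0)=\delta_{kk_0}.\tag{6}$$

We set $f_k=0$ for $k>M$, and write $\Delta F_k=F_{k+1}-F_k$ for any sequence $F$.

The mean of $Q$ in a sector is a sum of squares,

$$q=\sum_k\phi_k^2,\qquad \phi_k=\sqrt{k+2\kappa}\,\psi_k-\sqrt{k+1}\,\psi_{k+1},$$

because

$$2A_k\psi_k\psi_{k+1}=(k+2\kappa)\psi_k^2+(k+1)\psi_{k+1}^2-\phi_k^2.\tag{7}$$

Differentiating $\phi_k$ and eliminating $\psi_{k-1},\psi_{k+1},\psi_{k+2}$ gives

$$\dot\phi_k=B_{k-1}f_{k-1}\phi_{k-1}-B_kf_{k+1}\phi_{k+1}-v_k\phi_k+(v_k-u_k)\sqrt{k+2\kappa}\,\psi_k,\tag{8}$$

where

$$B_k=\sqrt{(k+1)(k+1+2\kappa)},\quad u_k=(k+1)f_k-kf_{k-1},\quad v_k=(k+1+2\kappa)f_{k+1}-(k+2\kappa)f_k .$$

We keep only sectors with $|m_0-N|\le N^{2/3}$ and $k_0+\kappa\le\ln^2N$. The others have probability smaller than any power of $1/N$. Since $q\le4(M+\kappa)$, so is their contribution to $\xi$.

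Let $\mathbb E$ denote the weighted sum over the retained sectors. Up to this negligible error, $\xi=(2/d)\,\mathbb Eq$ and $(2/d)\,\mathbb Eq(0)=\Theta$. In these sectors $e^{2s}=[1+o(1)]G$ for $G\le N^{5/2}$.

Below, $N$ is large. The positive constants $C,c$ may depend on $T$ and on fixed auxiliary parameters, but not on $N$, $s$ or the sector.

## III. Temperature dependent squeezing

### A. Limits set by symmetry and energy

Consider first any quantum channel that commutes with the rotations generated by $K_0+b^\dagger b$. This includes evolution under Eq. (4) for any time, with or without detunings, Kerr terms and phase-insensitive damping. We use fidelity as a measure of broken symmetry, in the spirit of Ref. [17].

Let $\sigma$ be the output state of one daughter mode, and let $Y$ be any of its quadratures, with mean $\bar y$ and variance $V$. Let $\sigma'$ and $Y'$ be their rotations through an angle $\beta\in(0,\pi/2]$.

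The state $\sigma'$ is produced by an input whose pump is rotated through $2\beta$. The two inputs have squared fidelity $\exp(-4N\sin^2\beta/\Theta_2)$, where $\Theta_2=\coth(\hbar\omega_1/k_BT)$ [18]. A channel cannot reduce this fidelity.

Now put $\Gamma(y)=[1+(y-\bar y)^2/V]^{-1/2}$. Then $\mathrm{Tr}\,\sigma\Gamma(Y)^{-2}=2$ and $\int\Gamma^2dy=\pi\sqrt V$. Hölder's inequality and $|\langle y|y'\rangle|^2=1/(2\pi\sin\beta)$ give

$$\|\sqrt\sigma\sqrt{\sigma'}\|_1^2\le4\|\Gamma(Y)\Gamma(Y')\|_{\rm HS}^2=\frac{2\pi V}{\sin\beta}.$$

Choosing $\sin^2\beta=\Theta_2/(8N)$, we obtain

$$2V\ge\frac1\pi\sqrt{\frac{\Theta_2}{8eN}}.\tag{9}$$

This proves the variance form of the conjecture of Ref. [6] at every temperature, without assuming a Gaussian output.

Next allow any measurement on the pump, at any time, followed by outcome-dependent rotations. The uncertainty relation gives $\langle Q\rangle\langle\sum_jX_j^2\rangle\ge d^2/4$. Also $\sum_jX_j^2\le4K_0$, and conservation of $K_0+b^\dagger b$ gives $\langle K_0\rangle\le N+C$. Hence

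$$\xi\ge\frac{d}{8N+C}.\tag{10}$$

At $T=0$ and $d=1$, Eq. (3) exceeds this bound by a factor $\ln N$.

### B. Weakly depleted regime

We control the spreading of $\psi$ with an exponential weight, a device going back to Combes and Thomas [19]. Fix $\theta>\Theta$ and define

$$y_k=k+\kappa+1,\qquad \tanh\frac{\lambda(s)}4=\frac{e^{-2s}}\theta,\qquad \|\chi\|_s^2=\sum_ke^{\lambda y_k}\chi_k^2 .$$

Then $\dot\lambda=-4\sinh(\lambda/2)$ and $\lambda\ge4e^{-2s}/\theta$.

Suppose that $\dot\chi_k=J_{k-1}\chi_{k-1}-J_k\chi_{k+1}$, with $J_{-1}=0$ and $0\le J_k\le y_k$. In terms of $\tilde\chi_k=e^{\lambda y_k/2}\chi_k$,

$$\frac d{ds}\|\chi\|_s^2=\dot\lambda\sum_ky_k\tilde\chi_k^2+4\sinh\frac\lambda2\sum_kJ_k\tilde\chi_k\tilde\chi_{k+1}\le0.\tag{11}$$

Applied to Eq. (6), this yields

$$\|\psi\|_s^2\le w:=e^{\lambda(0)y_{k_0}},\qquad \sum_{k\ge x}\psi_k^2\le w\,e^{-\lambda x}.\tag{12}$$

Since $\theta>\Theta$, we have $\lambda(0)<2\hbar\omega_1/k_BT$. Hence $\mathbb E[w\,y_{k_0}^n]\le C$ for each fixed $n$.

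We also need to compare $\psi$ with the undepleted solution $\psi^0$, which has $f\equiv1$ and the same initial condition. Fix $0<\eta\le1/32$ and define $s_0$ by $e^{2s_0}=N^{1-\eta}$.

By Eq. (8), the bound (11) applies to both $\psi^0$ and $e^s\phi^0$. The infinite sums converge because these amplitudes are bounded by a power of $k$ times $\tanh^ks$, while $e^{\lambda/2}<\coth s$.

With $\tilde f=f-1$, the difference of the two generators acting on $\psi^0$ is

$$\Sigma_k=\sqrt k\,\tilde f_{k-1}\phi^0_{k-1}+\sqrt{k+2\kappa}\,\tilde f_k\phi_k^0+[k\tilde f_{k-1}-(k+2\kappa)\tilde f_k]\psi^0_k .$$

Here $|\tilde f_k|\le k/M$. The bracket is bounded in modulus by $C(1+\kappa)k/M$ for $k\le M/2$, and by $2y_k$ everywhere.

Apply Eq. (11) to $\psi^0$ and $e^s\phi^0$ with a parameter $\theta'\in(\Theta,\theta)$, and mark the corresponding quantities by primes. Since $\lambda'-\lambda\ge ce^{-2s}$, each power of $y_k$ costs a factor $Ce^{2s}$. For $s\le s_0$, the region $k>M/2$ is suppressed by $e^{-cN^\eta}$. Therefore $\|\Sigma\|_s\le Cy_{k_0}\sqrt{w'}\,e^{2s}/N$. Duhamel's formula and Eq. (11) now give

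$$\mathbb E\|\psi-\psi^0\|_{s_0}^2\le CN^{-2\eta}.\tag{13}$$

### C. Approach to depletion

*Transport of the population.* The classical motion is $\dot k=2kf$ [20]. It becomes $\dot h=2h$ in the variable

$$h=\frac{4k}{(1+f)^2}=4M\,\frac{1-f}{1+f},$$

which also underlies the leading profiles of Ref. [10]. We have $k\le h\le4k$, and the pump is empty at $h=4M$. Set

$$\ell(s)=\tfrac14\Theta e^{2s}\ln N=2Ne^{2s}/G_*,\qquad P_z(s)=\sum_{h_k\ge z\ell}\psi_k^2 .$$

Given $0<z_-<z_+$, take a smooth nondecreasing $\Phi$ that is $0$ on a neighbourhood of $(-\infty,z_-]$ and $1$ on a neighbourhood of $[z_+,\infty)$. Let $F_k=\Phi(h_k/\ell)$. Equations (6) and (7) give

$$\frac d{ds}\sum_kF_k\psi_k^2=\sum_kR_k\psi_k^2-\sum_{k<M}f_k\,\Delta F_k\,\phi_k^2,\tag{14}$$

$$R_k=\dot F_k+(k+2\kappa)f_k\Delta F_k+kf_{k-1}\Delta F_{k-1}.$$

Let $s\ge s_0$ and $\ell\le CN$. Since $\Delta h_k=O(\sqrt N)=o(\ell)$, both $\Delta F_k$ and $R_k$ vanish unless $z_-\ell\le h_k\le z_+\ell$.

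To bound them, regard $k$ as continuous and write

$$S=f\,\partial_kF=\frac{4\Phi'(h/\ell)}{\ell(1+f)^2},\qquad \dot F=-2kS,\qquad f_k\Delta F_k=\int_k^{k+1}\frac{f_k}{f}\,S .$$

For $m=M-k\ge1$, the weight $f_k/f$ integrates to $2\sqrt m/(\sqrt m+\sqrt{m-1})=1+O(1/m)$. On $[k-1,k+1]$, the function $S$ varies by at most $C\ell^{-2}\sqrt{M/m}$.

The leading terms of $R_k$ therefore cancel, leaving $O(\kappa/\ell+1/m+\ell^{-1}\sqrt{M/m})$. The last of these terms is $O(1/\ell)$ if $m\ge M/2$. Otherwise $\ell\ge cM$ and it is $O(1/m)$. At $m=0$ we have $R_k=O(1)$ directly. Thus

$$0\le f_k\Delta F_k\le\frac C\ell,\qquad |R_k|\le C\Big(\frac{\ln^2N}\ell+\frac1{m+1}\Big).\tag{15}$$

Now fix $0<z\le5/2$ and $z'<z\Theta/\theta$. Choose $0<z_0<z_1<z_2<z_3=z$ with $z'<z_0\Theta/\theta$.

The inequality $h_k\ge x$ implies $k\ge x(1-x/M)$. For $s\le s_0$, Eq. (12) therefore gives $P_{z_0}\le CwN^{-z'}$.

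For later times, as long as $z\ell\le(4-\epsilon)N$, use Eq. (14) with $(z_-,z_+)=(z_{j-1},z_j)$. Its last term is nonpositive, and $m\ge cN$ on the support of $R$. Hence

$$P_{z_j}(s)\le P_{z_0}(s_0)+N^{-9/10}\sup_{s_0\le s'\le s}P_{z_{j-1}}(s').$$

Three iterations show that, for any fixed $\epsilon>0$,

$$P_z(s)\le CwN^{-z'}\qquad\text{whenever }z\ell(s)\le(4-\epsilon)N.\tag{16}$$

*Upper bound on the variance.* Let $G\le(1-\epsilon)G_*$, and let $k_1$ be the first site with $h\ge(4-\epsilon)N$. Then $k_1\ge M/2$ and $M-k_1\ge cN$. We use Eq. (12), and Eq. (16) with $z=2+\epsilon$ and $\theta$ close to $\Theta$, to obtain

$$\Pi:=\sum_{k\ge k_1}\psi_k^2\le\min\big(we^{-\lambda M/2},\ CwN^{-2-\epsilon/2}\big).\tag{17}$$

Let $\zeta_k$ equal $1$ for $k\le k_1+1$, fall linearly to $0$ at $(k_1+M)/2$, and vanish beyond. Define

$$U=\sum_kW_kf_k\phi_k^2,\qquad W_k=\zeta_ke^{\mu y_k},\qquad \mu=\frac\Lambda N\big[G_*(2e^{-2s}+e^{-4s})-1\big],$$

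where $\Lambda$ is a large constant. We have $\mu\ge\Lambda/N$ and $\mu/\lambda=O(1/\ln N)$. The geometric mean of the two bounds (17), with exponents $4\mu/\lambda$ and $1-4\mu/\lambda$, gives $e^{2\mu M}\Pi\le Cw/N^2$.

By Eq. (8),

$$\begin{aligned}\dot U={}&\sum_k(\dot\mu y_k-2v_k)W_kf_k\phi_k^2+2\sum_kB_kf_kf_{k+1}\,\Delta W_k\,\phi_k\phi_{k+1}\\&+2\sum_kW_kf_k(v_k-u_k)\sqrt{k+2\kappa}\,\psi_k\phi_k .\end{aligned}$$

On the support of $\zeta$ we have $f\ge c$. There $|1-v_k|\le Cy_k/N$, and

$$v_k-u_k=(1+2\kappa)\Delta f_k+k(f_{k+1}-2f_k+f_{k-1})=O\big((1+\kappa)/N\big).$$

With $U_1=\sum_ky_kW_kf_k\phi_k^2$, the contributions to $\dot U$ are bounded as follows.

- The first sum is at most $-2U+(\dot\mu+C/N)U_1$.
- In the second sum, the terms with $k\le k_1$ give at most $4\sinh(\mu/2)U_1$, as in Eq. (11).
- The other terms of that sum have $B_k|\Delta W_k|\le Ce^{2\mu M}$. Since $\sum_{k>k_1}\phi_k^2\le CN\Pi$, they give at most $Cw/N$.
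- The third sum is at most $(C/N)[U_1+(1+\kappa)^2w]$, by Eq. (12) and $\mu\le\lambda$.

The constants multiplying $U_1/N$ do not depend on $\Lambda$. For large enough $\Lambda$, the total coefficient of $U_1$ is therefore at most

$$\dot\mu+2\mu+\mu^2+\frac\Lambda N=\mu^2-\frac{2\Lambda G_*}Ne^{-4s}-\frac\Lambda N .$$

This is negative, because $\mu\le3\Lambda G_*e^{-2s}/N$ and $G_*/N\to0$. Hence $\dot U\le-2U+C(1+\kappa)^2w/N$.

Large $\Lambda$ also ensures $W_kf_k\ge1$ for $k\le k_1$, so $q\le U+CN\Pi$. Integration gives

$$q(s)\le e^{-2s}e^{\mu(0)y_{k_0}}q(0)+C(1+\kappa)^2w/N .$$

We average, using $\mu(0)\to0$ and $G=o(N)$, and find

$$\xi\le[1+o(1)]\,\Theta/G\qquad\text{for }G\le(1-\epsilon)G_* .\tag{18}$$

### D. Depleted regime

The threshold $G_*$ has a simple interpretation. A rare large initial fluctuation empties the pump early and reverses its phase. The rotation in Eq. (5) then exchanges the quiet and noisy quadratures, which costs a variance of order $N$. The probability of such an event is about $N^{-2G_*/G}$, so these events dominate once $G>G_*$. We now prove the corresponding lower bound.

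*An exact identity.* Define $r_k$ and $g_k$ by

$$r_k=1-\frac{6k+2\kappa+1}{4M},\qquad g_0=2\kappa,\qquad f_k\,\Delta g_k=2r_k\quad(k<M),$$

and let

$$\mathcal V=\sum_kg_k\psi_k^2-2\sum_kA_kf_k\psi_k\psi_{k+1}.$$

Equations (6) and (7) give

$$\dot{\mathcal V}=-2\sum_kr_k\phi_k^2+2\sum_k\big[(k+2\kappa)r_k+kr_{k-1}-A_k^2f_k^2+A_{k-1}^2f_{k-1}^2\big]\psi_k^2 .$$

Since $A_k^2f_k^2-A_{k-1}^2f_{k-1}^2=2k+2\kappa-k(3k+4\kappa-1)/M$, the bracket is independent of $k$, and

$$\dot{\mathcal V}=-2\sum_kr_k\phi_k^2-\frac{\kappa(2\kappa+1)}M.\tag{19}$$

To relate $\mathcal V$ to the variance, use Eq. (7) again:

$$\mathcal V=\sum_kf_k\phi_k^2+\sum_k\gamma_k\psi_k^2,\qquad \gamma_k=g_k-(k+2\kappa)f_k-kf_{k-1}.$$

Here $\gamma_0=0$. Put $\tau_m=\frac12(\sqrt m-\sqrt{m-1})^2$, so that $\sqrt{m(m-1)}=m-\frac12-\tau_m$. Substitution gives, for $m=M-k\ge1$,

$$\sqrt{Mm}\;\Delta\gamma_k=(1+2\kappa)\tau_m+k(\tau_m-\tau_{m+1}).$$

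Because $0\le\tau_m\le1/(2m)$ and $0\le\tau_m-\tau_{m+1}\le C/m^2$, summation yields

$$0\le\gamma_k\le\frac CM\Big[(1+\kappa)\Big(\frac M{m+1}\Big)^{1/2}+\Big(\frac M{m+1}\Big)^{3/2}\Big].\tag{20}$$

Let $D=M^{-1}\sum_kk\phi_k^2$, so that $D\le q$. Hardy's inequality [21], with $\psi_{M+1}=0$, states that

$$\sum_{M/2\le k\le M}\frac{\psi_k^2}{(m+1)^2}\le4\sum_{M/2\le k\le M}(\Delta\psi_k)^2 .$$

In this range $(\Delta\psi_k)^2\le C\phi_k^2/M+C(1+\kappa)^2\psi_k^2/M^2$, by the definition of $\phi_k$. Consequently

$$Z:=\sum_{k\le M}\frac{\psi_k^2}{(m+1)^2}\le\frac{CD}N+\frac{C(1+\kappa)^2}{N^2}.\tag{21}$$

For any fixed $\epsilon'>0$, Eqs. (20) and (21) and Young's inequality give

$$\mathcal V\le(1+\epsilon')q+C(1+\kappa)^2/N .$$

On the other hand, $\gamma_k\ge0$ and $f_k-r_k\ge f_k^2-r_k\ge k/(2M)$. Equation (19) thus implies $\dot{\mathcal V}+2\mathcal V\ge D-\kappa(2\kappa+1)/M$. Integrating, we obtain for all $s$

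$$(1+\epsilon')\,q(s)\ge e^{-2s}\Big[f_{k_0}q(0)+\int_0^se^{2s'}D\,ds'\Big]-\frac{C(1+\kappa)^2}N.\tag{22}$$

Drop the integral and average. Since $\epsilon'$ is arbitrary,

$$\xi\ge[1-o(1)]\,\Theta/G\qquad\text{for }G\le2G_* .\tag{23}$$

Together with Eq. (18), this proves the first line of Eq. (2).

*Contribution of early depletion.* Fix $0<z<2$, and take $\eta\le1/32$ with $4\eta<\min(z,2-z)$. Put $\delta=\eta/10$, and choose $\theta$ with $2(1-\Theta/\theta)<\delta$. We use the step function $F$ with $z_-=z$ and $z_+=z+\delta$.

We first bound its mean at $s_0$ from below. In the undepleted evolution, mode $a_1$ is in a squeezed thermal state. A heterodyne outcome $\alpha$ for this mode has a Gaussian real part of variance $(\Theta e^{2s_0}+1)/4$. Hence

$$\Pr\big[\,|\alpha|^2\ge2(z+2\delta)\ell\,\big]\ge N^{-z-2\delta-o(1)}.$$

Given the occupation $n_1\le2K_0$, the variable $|\alpha|^2$ has a gamma distribution of shape $n_1+1$. The same event therefore has probability at most $e^{-c\ell}$ when $K_0\le(z+\delta)\ell+\ln^2N$. It follows that

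$$\mathbb E\sum_{k\ge(z+\delta)\ell}(\psi_k^0)^2\ge N^{-z-2\delta-o(1)} .$$

By Eq. (13), the corresponding sum for $\psi-\psi^0$ is at most $CN^{-z-2\eta}$. Since $h\ge k$,

$$\mathbb E\sum_kF_k\psi_k^2\ge N^{-z-3\delta}\qquad\text{at }s=s_0.\tag{24}$$

Define $s_1$ by $e^{2s_1}=2G_*/z$. At that time $z\ell=4N$, so $F$ vanishes on the whole chain. Let

$$I=\mathbb E\int_{s_0}^{s_1}e^{2s}D\,ds .$$

On the support of $\Delta F$ we have $k\ge z\ell/4$, so $\sum_kf_k\Delta F_k\phi_k^2\le CND/\ell^2$. By Eq. (16), the support of $R$ has probability at most $P_{z-\delta}\le CwN^{-z+2\delta}$ throughout $[s_0,s_1]$.

Now integrate Eq. (14) over this interval, using Eqs. (15) and (24). The term $1/(m+1)$ is bounded by the Cauchy–Schwarz inequality and Eq. (21). The result is

$$N^{-z-3\delta}\le CN^{-2+3\eta}I+N^{-z-1/2}+C\Big[N^{-z+2\delta}\ln N\,\big(N^{-2+\eta}I+N^{-2}\ln N\big)\Big]^{1/2}.$$

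If $I\le N^{2-z-4\eta}$, the right side would be $O(N^{-z-\eta})$. This is impossible because $\eta>3\delta$. Hence $I>N^{2-z-4\eta}$, and Eq. (22) gives

$$\xi\ge c\,\frac{N^{2-z-4\eta}}G-\frac CN\tag{25}$$

whenever $G/G_*$ exceeds $2/z$ by a fixed margin.

For $(1+\epsilon)G_*\le G\le9G_*$, choose $z$ with $1<2/z<1+\epsilon$. For $9G_*\le G\le N^{5/2}$, choose $z=1/4$ and $\eta=1/32$, which gives $\xi\ge cN^{-7/8}$. This proves the second line of Eq. (2).

Equation (23) covers the remaining interval around $G_*$. Letting $\epsilon\to0$ after $N\to\infty$ proves Eq. (3).

## IV. Discussion

For two daughter modes, the measurement doubles the attainable entanglement of formation $E_F$ between $a_+$ and $a_-$.

Without the measurement, decompose the initial state into daughter number states and pump coherent states. Then trace out the evolved pump in its number basis. Each component yields pure states whose mean entanglement is the conditional Shannon entropy of $k$ given $m$. This is at most the entropy of $M$, which is a shifted Poisson variable. An integer variable of variance $v$ has entropy at most $\frac12\ln[2\pi e(v+\frac1{12})]$. By concavity,

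$$E_F\le\tfrac12\ln N+O(1)\quad\text{at all times.}$$

With the measurement, we use a theorem of Giedke *et al.* [22]. Among pure states of given EPR variance $\xi\le1$, the two-mode squeezed vacuum is the least entangled. Its entanglement, $\ln(1/\xi)+O(1)$, is convex and decreasing in $\xi$, so it also bounds $E_F$ for mixed states. At $G=G_*/2$, Eq. (2) then gives

$$E_F(\tilde\rho)\ge\ln N-\ln\ln N-O(1).$$

The largest value allowed by the available energy is $\ln N+O(1)$.

An ideal phase measurement is not needed to pass the limit (9). A phase-covariant measurement with elements $(2\pi)^{-1}\sum\mathsf H_{mm'}e^{i(m-m')\varphi}|m\rangle\langle m'|$, where $\mathsf H$ is real and $\mathsf H_{mm}=1$, changes $q$ by

$$2\sum_{k<M}(1-\mathsf H_{m,m-1})A_k\psi_k\psi_{k+1}.$$

Suppose that $1-\mathsf H_{m,m-1}=O(m^{-p})$ with $0<p<2$, and take $G=N^{p/2}$. By Eq. (12), the region $k>M/2$ is negligible and $\sum_ky_k\psi_k^2\le CwG$. Hence

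$$\xi\le C(G^{-1}+GN^{-p})=O(N^{-p/2}).$$

Wiseman and Killip [15] give $1-\mathsf H_{m,m-1}\simeq1/(8m)$ for heterodyne detection, and $1/(16m^{3/2})$ for their mark II adaptive homodyne scheme. The latter therefore already reaches $\xi=O(N^{-3/4})$.

Equations (2) and (3) are asymptotic statements about the lossless Hamiltonian (4). We have not bounded the $o(1)$ terms explicitly, and they may decay only logarithmically. In a condensate, the model requires $N$ to be far below the atom number. It also requires damping and quartic frequency shifts to be negligible at the level of Eq. (3). We have not designed a phase measurement for a collective mode. For other pump measurements, or for $G>N^{5/2}$, our only lower bound is Eq. (10), so it remains open whether the logarithm can be removed.

To conclude, the thermal squeezing law (1) holds up to a gain $8N/(\Theta\ln N)$ once the quadrature is referred to the measured pump phase. The best variance falls from order $N^{-1/2}$ to $\Theta^2\ln N/(8N)$. This optimum is independent of the coupling $\nu$, and at leading order it depends on temperature only through the occupation of the lower mode.

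## References

[1] E. Hodby, O. M. Maragò, G. Hechenblaikner and C. J. Foot, Phys. Rev. Lett. **86**, 2196 (2001).

[2] G. Hechenblaikner, S. A. Morgan, E. Hodby, O. M. Maragò and C. J. Foot, arXiv:cond-mat/0105394.

[3] J. Rogel-Salazar, S. Choi, G. H. C. New and K. Burnett, arXiv:cond-mat/0110076.

[4] M. Hillery and M. S. Zubairy, Phys. Rev. A **29**, 1275 (1984).

[5] D. D. Crouch and S. L. Braunstein, Phys. Rev. A **38**, 4696 (1988).

[6] P. Kinsler, M. Fernée and P. D. Drummond, Phys. Rev. A **48**, 3310 (1993); see also P. Kinsler, arXiv:quant-ph/0110118.

[7] N. Cohen and S. L. Braunstein, Phys. Rev. A **52**, 815 (1995).

[8] K. Chinni and N. Quesada, arXiv:2312.09239.

[9] D. B. Horoshko and V. S. Shchesnovich, arXiv:2503.18828.

[10] W. Xing and T. C. Ralph, arXiv:2610.39387.

[11] S. A. Wadood, L. Bello, T. Ilias and J. W. Fleischer, arXiv:2611.03943.

[12] T. Denker *et al.*, arXiv:1503.02854.

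[13] R. Yanagimoto *et al.*, PRX Quantum **4**, 010333 (2023).

[14] S. D. Bartlett, T. Rudolph and R. W. Spekkens, Rev. Mod. Phys. **79**, 555 (2007).

[15] H. M. Wiseman and R. B. Killip, Phys. Rev. A **57**, 2169 (1998).

[16] D. F. Walls and R. Barakat, Phys. Rev. A **1**, 446 (1970).

[17] I. Marvian and R. W. Spekkens, Nat. Commun. **5**, 3821 (2014).

[18] H. Scutaru, J. Phys. A **31**, 3659 (1998).

[19] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[20] J. A. Armstrong, N. Bloembergen, J. Ducuing and P. S. Pershan, Phys. Rev. **127**, 1918 (1962).

[21] G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities* (Cambridge University Press, 1952), Theorem 326.

[22] G. Giedke, M. M. Wolf, O. Krüger, R. F. Werner and J. I. Cirac, Phys. Rev. Lett. **91**, 107901 (2003).
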